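\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Pn}{{\bf P}^n}
\newcommand{\G}{{\bf G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The real Schubert calculus of lines]{A Short Proof that the Schubert
Calculus of Lines in Projective Space is Real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sottile proved that every Schubert problem for lines in projective space
has an open set of real instances whose solutions are all transverse and
real. We prove this using only linear algebra, compactness, and the
implicit function theorem. We regard a line as a pencil of binary forms
and ask that it contain a multiple of each of several given forms.
Moving one root to infinity gives a problem whose solutions are those of
one or two problems of the same kind. A single induction then yields
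reality, transversality, and the number of solutions.
\end{abstract}

\maketitle

\section{Introduction}

An enumerative problem with real data usually has some solutions which are
not real. Fulton \cite[\S7.2]{Fulton} raised the question of how many can
be made real by choosing the data well. For lines subject to Schubert
conditions, Sottile \cite{S95} showed that all of them can. We give a
short, self-contained proof of his theorem.

The lines in $\Pn$ form a Grassmannian of dimension $2n-2$. Each complete
flag gives it a Schubert subvariety of codimension
$|\lambda|=\alpha+\beta$ for each partition $\lambda=(\alpha,\beta)$ with
$\alpha<n$. When $\alpha\geq n$, the Schubert variety is empty. The
following is Theorem~C of \cite{S95}.
\medskip

\noindent{\bf Theorem A.} {\em
Suppose $|\lambda^1|+\cdots+|\lambda^m|=2n-2$. For all $m$-tuples of real
flags in some nonempty classically open set, the Schubert varieties of
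types $\lambda^1,\ldots,\lambda^m$ intersect transversally, and only in
real points.}
\medskip

The flags can be described. Identify $\Pn$ with the projective space of
forms of degree $n$ in $x$ and $y$. An ordered list of $n$ nonzero linear
forms defines a flag, whose member of codimension $r$ consists of the
multiples of the product of the first $r$ of them. In \S3 we deduce
Theorem~A from
\medskip

\noindent{\bf Theorem B.} {\em
There are rational numbers $\eps_1>\eps_2>\cdots>0$ such that the forms
$\ell_j=y-\eps_jx$ have the following property. Let
$\lambda^i=(\alpha_i,\beta_i)$, for $1\leq i\leq m$, be partitions with
$\alpha_i<n$ and $\sum|\lambda^i|=2n-2$. Arrange any $mn$ distinct forms
$\ell_j$ into $m$ lists of length $n$. For the resulting flags, the
Schubert varieties of types $\lambda^1,\ldots,\lambda^m$ intersect
transversally, and only in real points. The number of these points is the
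coefficient of $z^{n-1}$ in
$$
(1-z)\prod_{i=1}^m\left(z^{\beta_i}+z^{\beta_i+1}+\cdots+z^{\alpha_i}\right).
$$}

The proof rests on an observation of Schubert \cite{Schubert}; see
\cite[\S2.1]{BMS} for a modern account. If two subspaces lie in a
hyperplane, then a line meeting both either meets their intersection or
lies in the hyperplane. This splits an enumerative problem into two smaller
ones. The difficulty over $\bf R$ is that the smaller problems share their
remaining conditions, so one choice of these must serve for both. We
resolve this with a class of problems, defined by divisibility of forms,
which is closed under Schubert's splitting. We then treat the whole class
at once.

Earlier proofs need more. The one in \cite{S95} deforms intersection cycles
along chains of rational curves in a Chow variety. (Those rational
equivalences are not used or reconstructed here.) The shortest earlier
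proof known to us is Sottile's second \cite{S99}. It is a brief induction
which relies on Pieri's formula and on two theorems of Eisenbud and Harris
\cite[Theorems 2.3 and 8.1]{EH}: osculating Schubert varieties intersect
properly, and a certain limit of their intersections is, as a scheme, a
union of Schubert varieties. Eremenko and Gabrielov \cite{EG} construct
real solutions in coordinates, follow them using the topology of rational
functions, and appeal to the complex count to see that none are missing.
Vakil \cite{Vakil} uses his geometric Littlewood--Richardson rule, and
Mukhin, Tarasov, and Varchenko \cite{MTV} use the Gaudin model. Each of
these later works goes beyond Theorem~A. The argument below computes no
limit of cycles or schemes, as each special position it uses is itself a
transverse intersection of Schubert varieties. It assumes no theorem on
dimension or generic transversality, and no knowledge of the number of
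complex solutions.

Several ingredients are borrowed, although we prove all that we use.
The tangent spaces of Lemma~\ref{tangent}, a generically transverse form
of Schubert's splitting, the reduction to special Schubert conditions,
and, in other coordinates, the pencil of hyperplanes defined by $y-\eps x$
all occur in \cite[2.3, 2.4, 3.1, 5.1]{S95}. Choosing parameters in turn,
each small enough for finitely many problems, is the method of \cite{S99}.
Our flags are the cosecant flags of \cite{Secant}. For these, Eremenko,
Gabrielov, Shapiro, and Vainshtein \cite{EGSV} proved reality whenever the
roots belonging to different flags lie in disjoint intervals. Theorem~B
requires specially chosen roots, but lets them interleave in any way.
Our contribution is the induction of \S5 and the class of problems on
which it runs.

\section{Preliminaries}

\subsection{Grassmannians and Schubert problems}
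For $n\geq1$, let $V_n$ be the space of complex forms of degree $n$ in
$x,y$. A subspace is {\em real} if it is stable under conjugation of
coefficients. A {\em line} is a two-dimensional subspace, and two subspaces
{\em meet} if their intersection is nonzero. The lines in a subspace $M$
form a compact complex manifold $\G(M)$, whose tangent space at $H$ is
$\Hom(H,M/H)$.

Let $V_n=F_0\supset F_1\supset\cdots\supset F_n$ be a flag, indexed by
codimension, and put $F_r=0$ for $r>n$. Its {\em Schubert variety} of type
$\lambda=(\alpha,\beta)$, where $\alpha\geq\beta\geq0$, is
$$
\Omega=\Omega(K,M)=\{H\in\G(M)\mid H\mbox{ meets }K\},
\qquad K=F_{\alpha+1},\quad M=F_\beta .
$$
If $\alpha>\beta$, let $\Omega^\circ$ be the open subset of $\Omega$ where
$H\not\subset K$. If $\alpha=\beta$, then $\Omega=\G(M)$, and we put
$\Omega^\circ=\Omega$.

A {\em problem} $P$ is a list $\Omega_1,\ldots,\Omega_m$, possibly empty,
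of Schubert varieties in $\G(V_n)$ defined by real flags. Its
{\em solutions} are the lines lying in every $\Omega_i$, and $\#P$ is their
number. If $\Omega_i$ has type $\lambda^i$, the {\em excess} of $P$ is
$e=\sum|\lambda^i|-(2n-2)$. Call $P$ {\em good} if either
\begin{enumerate}
\item $e>0$ and there are no solutions, or
\item $e=0$ and each solution $H$ is real, lies in every $\Omega_i^\circ$,
and has $\bigcap_i T_H\Omega_i=0$.
\end{enumerate}
In the second case the intersection is transverse, by the next lemma.

\subsection{Lemma}\label{tangent}
{\em Near a point $H\in\Omega^\circ$, the variety $\Omega=\Omega(K,M)$ is a
submanifold of $\G(V_n)$ of codimension $|\lambda|$. If $\alpha=\beta$,
then $T_H\Omega=\Hom(H,M/H)$. If $\alpha>\beta$, then $T_H\Omega$ consists
of those $\phi\in\Hom(H,M/H)$ with}
\begin{equation}\label{eq:tangent}
\phi(H\cap K)\subset (K+H)/H .
\end{equation}

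\noindent{\bf Proof:}
The case $\alpha=\beta$ is clear. Otherwise write $H=\Span{h,g}$ with
$h\in K$ and $g\notin K$. Extend $h$ to a basis of $K$, adjoin $g$, and
extend to bases of $M$ and then of $V_n$. Let $C$ be the span of the basis
vectors other than $h$ and $g$. The graphs of the linear maps
$\phi:H\to C\cong V_n/H$ form a chart centered at $H$. Such a graph
belongs to $\Omega$ exactly when $\phi(h)\in K\cap C$ and
$\phi(g)\in M\cap C$. These are $\alpha+\beta$ independent linear
conditions on $\phi$. \qed
\medskip

We will twice use the following remark. If $H\subset W\subset V_n$, then
$(K+H)\cap W=(K\cap W)+H$. Therefore
\begin{equation}\label{eq:restrict}
\mbox{if $\phi\in\Hom(H,W/H)$ satisfies (\ref{eq:tangent}) for $K$,
it does so for $K\cap W$.}
\end{equation}

\subsection{Lemma}\label{stable}
{\em A good problem remains good, with the same number of solutions, when
its flags are replaced by sufficiently close real flags.}
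\medskip

\noindent{\bf Proof:}
The new Schubert varieties are $\gamma_i\Omega_i$, with
$\gamma_i\in GL_{n+1}({\bf R})$ near the identity. The solutions of the
given problem are isolated, and so are finite in number by compactness.

Suppose $H$ is one of them, so that $e=0$. Near $H$, each $\Omega_i$ is the
zero set of a holomorphic submersion $f_i$ to ${\bf C}^{|\lambda^i|}$, and
$(f_1,\ldots,f_m)$ has invertible differential at $H$. Apply the implicit
function theorem to the equations $f_i(\gamma_i^{-1}H')=0$. For any small
enough open neighborhood $U_H$ of $H$, and then for all $\gamma_i$ close
enough to the identity, the new problem has exactly one solution $H'$ in
$U_H$. It lies in each $\gamma_i\Omega_i^\circ$, and the differential
there is still invertible. We may take the $U_H$ disjoint and, as each $H$
is real, stable under conjugation. The conjugate of $H'$ is then also a
solution in $U_H$, so $H'$ is real.

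Finally, the compact set $\G(V_n)-\bigcup U_H$ is disjoint from
$\bigcap\Omega_i$. As the $\Omega_i$ are closed, it is also disjoint from
$\bigcap\gamma_i\Omega_i$ when the $\gamma_i$ are near the identity. \qed

\subsection{Problems given by forms}\label{forms}
For a nonzero real form $u$, let $(u)_n\subset V_n$ be the space of
multiples of $u$. It has codimension $\deg u$ if $\deg u\leq n$, and is
zero otherwise. When $\deg u>0$, put $\Omega(u)=\Omega((u)_n,V_n)$, a
Schubert variety of type $(\deg u-1,0)$. Write
$$
(n;\,u_1,\ldots,u_m)
$$
for the problem $\Omega(u_1),\ldots,\Omega(u_m)$. It asks for the lines in
$V_n$ containing a nonzero multiple of each $u_i$, and its excess is
$\sum(\deg u_i-1)-(2n-2)$.

A linear form imposes no condition, and deleting it does not affect
solutions, excess, or goodness. A form of degree greater than $n$ leaves no
solutions, so a problem of nonnegative excess containing one is good.

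\section{Main Results}

Write $[d]=1+z+\cdots+z^{d-1}$. The following is proved in \S5.
\medskip

\noindent{\bf Theorem C.} {\em
There are rational numbers $\eps_1>\eps_2>\cdots>0$ such that the forms
$\ell_j=y-\eps_jx$ have the following property. Let
$P=(n;u_1,\ldots,u_m)$ have excess $e\geq0$. Suppose that the $u_i$ are
pairwise coprime and that their product divides $y^k\ell_1\cdots\ell_N$
for some $k$ and $N$. Then
\begin{enumerate}
\item $P$ is good.
\item If $e=0$, then $\#P$ is the coefficient of $z^{n-1}$ in
$(1-z)\prod_i[\deg u_i]$.
\end{enumerate}}

\subsection{Proof of Theorems A and B}
Take the $\eps_j$ from Theorem~C, and let $\Omega(K_i,M_i)$ be the Schubert
varieties of Theorem~B. Then $M_i=(w_i)_n$ and $K_i=(w_iu_i)_n$, where
$\deg w_i=\beta_i$, $\deg u_i=\alpha_i-\beta_i+1$, and $\prod w_iu_i$ is a
product of distinct forms $\ell_j$. The form $w=\prod w_i$ has degree
$b=\sum\beta_i\leq n-1$.

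Division by $w$ identifies $M=\bigcap M_i=(w)_n$ with $V_{n-b}$, and
$K_i\cap M$ with $(u_i)_{n-b}$. It therefore identifies the solutions of
our problem with those of
$$
P=(n-b;\,u_1,\ldots,u_m).
$$
This has excess zero and is good by Theorem~C. So each solution $H$ is
real, and $H\not\subset K_i$ whenever $\alpha_i>\beta_i$. A vector $\phi$
tangent at $H$ to every $\Omega(K_i,M_i)$ takes its values in $M/H$.
By~(\ref{eq:restrict}) it is tangent to the Schubert varieties of $P$, and
so $\phi=0$. Thus our problem is good. Part~2 of Theorem~C gives the number
of solutions, since
$z^{\beta_i}[\deg u_i]=z^{\beta_i}+\cdots+z^{\alpha_i}$. This proves
Theorem~B.

Applying Lemma~\ref{stable} to this good problem gives Theorem~A when every
$\alpha_i<n$. Otherwise the intersection is always empty and there is
nothing to prove. \qed

\section{Transverse Intersections in Special Position}

Here is Schubert's splitting, expressed in terms of forms.

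\subsection{Lemma}\label{split}
{\em Let $n\geq2$, and let $v,w,u_3,\ldots,u_m$ be real forms of positive
degree. Suppose that $v$ and $w$ are coprime and that $y$ divides no $u_i$.
Writing ${\bf u}$ for $u_3,\ldots,u_m$, put
$$
\begin{array}{ll}
P=(n;\,yv,\,yw,\,{\bf u}),\qquad & P'=(n;\,yvw,\,{\bf u}),\\[3pt]
P''=(n-1;\,v,\,w,\,{\bf u}),\qquad & P'''=(n-1;\,vw,\,{\bf u}).
\end{array}
$$
Then $P$, $P'$, and $P''$ have the same excess $e$, and $P'''$ has excess
$e+1$. If $P'$, $P''$, and $P'''$ are good, then so is $P$, and
$\#P=\#P'+\#P''$.}
\medskip

\noindent{\bf Proof:}
The excesses are read off from the degrees. Delete any linear $u_i$, and
set
$$
W=(y)_n,\quad K=(yv)_n,\quad L=(yw)_n,\quad
J=K\cap L=(yvw)_n,\quad K_i=(u_i)_n .
$$
The hyperplane $W$ contains $K$ and $L$. Division by $y$ identifies $W$
with $V_{n-1}$, and carries $K$, $L$, $J$, $K_i\cap W$ to $(v)_{n-1}$,
$(w)_{n-1}$, $(vw)_{n-1}$, $(u_i)_{n-1}$. We may thus regard $P''$ and
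$P'''$ as problems about lines in $W$. As $P'$ is good, $e\geq0$. Hence the
good problem $P'''$ has positive excess and no solutions.

A line meeting $K$ and $L$ either meets $J$, or is spanned by a vector of
$K$ and a vector of $L$ and so lies in $W$. The solutions of $P$ are
therefore those of $P'$ together with those of $P''$. No line solves both,
for it would solve $P'''$. This proves the formula for $\#P$, and proves
the lemma when $e>0$. When $e=0$, it shows that each solution $H$ of $P$ is
real, and it remains to check transversality at $H$.

Suppose $H$ solves $P'$. It does not solve $P'''$, so $H=\Span{h,g}$ with
$h\in J$ and $g\notin W$. Since $V_n=W\oplus\Span{g}$, we have
$$
H\cap K=H\cap L=H\cap J=\Span{h},\qquad (K+H)\cap(L+H)=J+H .
$$
Thus $H$ lies in neither $K$ nor $L$, and by Lemma~\ref{tangent},
$$
T_H\Omega(yv)\cap T_H\Omega(yw)=T_H\Omega(yvw).
$$
The other conditions of $P$ and $P'$ are the same, so what is required at
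$H$ follows from the goodness of $P'$.

Suppose $H$ solves $P''$. It does not solve $P'''$, so $H\cap J=0$. Hence
$H=(H\cap K)\oplus(H\cap L)$, with both summands of dimension one. Also
$H\not\subset K_i$, as $P''$ is good. Let $\phi$ be tangent at $H$ to all
the Schubert varieties of $P$. By~(\ref{eq:tangent}), $\phi$ maps both
summands into $W/H$, so $\phi\in\Hom(H,W/H)$. By~(\ref{eq:restrict}),
$\phi$ is tangent to all the Schubert varieties of $P''$, and so $\phi=0$.
\qed

\section{Construction of the Real Conditions}

\subsection{Proof of Theorem C, part 1}\label{induction}
Say that a problem has {\em level} $N$ if it satisfies the hypotheses of
Theorem~C for that value of $N$. We choose the $\eps_N$ in turn so that
every problem of level $N$ is good.

By \S\ref{forms}, we need only consider problems with
$2\leq\deg u_i\leq n$ for all $i$. In such a problem $y$ divides at most
one form, and to a power at most $n$. Thus
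$$
2n-2\ \leq\ \sum\deg u_i\ \leq\ n+N .
$$
This bounds $n$. Up to scaling the forms, there are therefore only finitely
many such problems of level $N$.

At level $0$ the forms are coprime powers of $y$, so $m\leq1$. If $m=1$,
then $2n-2\leq\deg u_1-1\leq n-1$, which is impossible as
$n\geq\deg u_1\geq2$. Hence $m=0$ and $n=1$. The Grassmannian $\G(V_1)$ is
one real point, and this problem is good.

Now suppose that $\eps_1,\ldots,\eps_{N-1}$ have been chosen, and regard
$\eps=\eps_N$ as a variable. A problem of level $N$ not involving $\ell_N$
has level $N-1$. After reordering their forms, the others fall into
finitely many families
$$
P_\eps=(n;\,(y-\eps x)v,\,u_2,\ldots,u_m).
$$
Here $v,u_2,\ldots,u_m$ are pairwise coprime forms of positive degree whose
product divides some $y^k\ell_1\cdots\ell_{N-1}$. We claim that
$P_0=(n;yv,u_2,\ldots,u_m)$ is good.

If $y$ divides none of $u_2,\ldots,u_m$, then $P_0$ has level $N-1$, and so
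is good. Otherwise we may suppose $u_2=yw$. Then $w$ has positive degree
and is coprime to $v$, and $y$ divides none of $v,u_3,\ldots,u_m$. The
three problems $P'$, $P''$, $P'''$ of Lemma~\ref{split} all have level
$N-1$. They are good, and hence so is $P_0$.

The subspace $((y-\eps x)v)_n$ varies continuously with $\eps$. By
Lemma~\ref{stable}, $P_\eps$ is good and $\#P_\eps=\#P_0$ for all small
real $\eps$. Take for $\eps_N$ a positive rational number, less than those
already chosen and small enough for each of the finitely many families.
\qed

\subsection{Proof of Theorem C, part 2}
For $P$ of excess zero, let $c(P)$ be the coefficient in the statement. We
follow the induction of \S\ref{induction} to show $\#P=c(P)$.

Deleting a linear form does not change $c(P)$, as $[1]=1$. If
$d=\deg u_1>n$, then $(1-z)[d]=1-z^d$, while the product of the other
factors has degree $2n-1-d<n-1$. Thus $c(P)=0=\#P$. When $m=0$ and $n=1$,
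both numbers are $1$.

In the inductive step, neither number changes on passing from $P_\eps$ to
$P_0$. Either $P_0$ has level $N-1$, or $\#P_0=\#P'+\#P''$ by
Lemma~\ref{split}. In the second case, the identity
$$
[a+1]\,[b+1]=[a+b+1]+z\,[a]\,[b],
$$
with $a=\deg v$ and $b=\deg w$, gives $c(P_0)=c(P')+c(P'')$. \qed

\end{document}
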